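# Matrix Completion from Any Expander: An Average Case Analysis of Nuclear Norm Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact completion of an $n\times n$ matrix of rank $r$ from a fixed set of entries. For sparse patterns with $d$ entries per row, the available guarantees for nuclear norm minimization stop at $r=O(\sqrt d)$, and they reach this rank only when the pattern is nearly Ramanujan. We keep the pattern deterministic and draw the singular vectors at random. We prove that every pattern with a constant spectral gap then permits exact recovery up to rank proportional to $d$, with failure probability at most $ne^{-cd}$. Thus every regular expander of degree $C(r+\log n)$ suffices, and no pattern can do with a smaller order of entries. We deduce sharp thresholds for two families of dense patterns. The same estimates show that expanders of at least logarithmic degree are rigid in a dimension proportional to their degree.

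## I. Introduction

A low-rank matrix can often be reconstructed from a small part of its entries by minimizing the nuclear norm [6]. When the entries are sampled independently at random, the theory is essentially complete. After a long series of improvements, including [9], [12], it was shown in 2026 that $O(\mu rn\log n)$ entries suffice for an $n\times n$ matrix of rank $r$ and coherence $\mu$ [13], [24].

In many applications the pattern is dictated by a network or by the design of a study [2]. Much less is known in this setting. Algebraic methods decide whether a generic matrix is identifiable [16], [21], but give no efficient algorithm for general patterns. Specially designed patterns can be treated by linear algebra, as when $r$ full rows and columns are observed, or by other relaxations [7]. For general patterns, the approximate guarantees of [14] and the exact guarantees of [4], [5] use the spectrum of the associated bipartite graph. They need the normalized second singular value to be $O(1/r)$. For sparse patterns this means at least of order $nr^2$ entries, although the matrix has fewer than $2nr$ parameters. To our knowledge, it has remained open whether expansion alone allows completion at a rank proportional to the degree, even for Ramanujan graphs and typical matrices.

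Eldar and Rauhut [10] overcame a similar square-root barrier in multichannel sparse recovery. They fixed the measurement matrix and modeled the rows of the signal as rotationally invariant random vectors. Their dual certificate does not depend on the magnitudes of these rows. It is controlled by an $\ell_2$-norm where worst-case analysis needs an $\ell_1$-norm, and it fails with exponentially small probability.

We apply this idea to matrix completion, with the $r$ singular vectors in the role of the channels. For uniformly random singular vectors and arbitrary singular values we obtain the following.

- Any $d$-regular pattern with spectral gap $\gamma$ allows recovery for $r\le c\gamma^8d$, with failure probability at most $n\exp(-c\gamma^9d)$. Irregular patterns are covered through weights.
- If every row and column has an observed fraction above $1/2+\delta$, ranks proportional to $n$ are recovered. The value $1/2$ is sharp.
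- If one block of size $\alpha n\times\beta n$ is missing, the threshold for recovery is $\alpha+\beta=1$.

In [10] the certificate is linear in independent random vectors. Ours is built by repeatedly correcting a residual, as in [6], [12], and every correction depends on the same singular vectors. No fresh samples are available. We therefore track two quantities for each residual, its variance per row and its Lipschitz constant, and we cancel its bias by a deterministic flow in the pattern. Two borrowed devices enter the estimates. One is repeated use of the Maurey–Pisier inequality [20], in the spirit of [1]. The other is comparison of trace moments with a smaller complete model, in the spirit of [3].

Section II states the problem and reviews known conditions. Section III gives a deterministic recovery condition, which is verified in the average case in Section IV. Section V treats examples and lower bounds, and Section VI treats rigidity. The main probabilistic estimate is proved in the appendices.

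Throughout, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. The entrywise product is $\circ$, and $\mathbf 1$ is the all-ones vector. The $i$th row of a matrix $a$, written as a column, is $a_i$. The letters $c,C$ denote positive absolute constants that may change from line to line.

## II. Nuclear Norm Minimization

### A. Problem Formulation

Let $n\ge2$ and $M=U\Sigma V^T$, where $U,V\in\mathbb R^{n\times r}$ have orthonormal columns and $\Sigma$ is diagonal and positive. Given the entries in a pattern $\Omega\subset\{1,\dots,n\}^2$, we solve

$$\min\|X\|_*\quad\text{subject to}\quad X_{ij}=M_{ij},\ (i,j)\in\Omega, \tag{1}$$

where $\|X\|_*$ is the sum of the singular values. We say that $(U,V)$ is *recovered* if $M$ is the unique minimizer for every such $\Sigma$.

**Definition II.1.** Let $d$ be a positive integer and $0<\gamma\le1$. The pattern $\Omega$ is *$(d,\gamma)$-expanding* if it supports a doubly stochastic matrix $W$ with

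$$\max_{i,j}W_{ij}\le 1/d,\qquad \|W-\mathbf 1\mathbf 1^T/n\|\le1-\gamma .$$

Necessarily $d\le n$. The condition can be tested by semidefinite programming. If $\Omega$ has $d$ entries in each row and column, and its $0/1$ matrix $A$ has second singular value $\sigma_2\le(1-\gamma)d$, we can take $W=A/d$.

### B. Recovery Results

Let $\mathcal T=\{aV^T+Ub^T:a,b\in\mathbb R^{n\times r}\}$. We use the standard duality criterion.

**Proposition II.2** ([6, Lemma 3.1]). *Suppose that no nonzero element of $\mathcal T$ vanishes on $\Omega$. Suppose also that some $H$ supported on $\Omega$ satisfies $HV=U$, $H^TU=V$ and $\|H-UV^T\|<1$. Then $(U,V)$ is recovered.*

For $d$-regular patterns, the guarantee stated in [4] requires

$$d\ge C\mu r\sigma_2,\qquad \mu=\frac nr\max_i\max\{\|U_i\|_2^2,\|V_i\|_2^2\}\ge1, \tag{2}$$

together with near-isotropy of every set of $d$ rows of $U$ and of $V$. The analysis was revisited in [5] under conditions of the same kind. Since $\sigma_2^2\ge d(n-d)/(n-1)$, condition (2) forces $r\le C\sqrt d$ when $d\le n/2$. If only a constant gap is known, it permits at most bounded rank. Random singular vectors do not relax it. A different condition [18] applies to very dense patterns. For random singular vectors it amounts to observing more than three quarters of each row and column.

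## III. A Recovery Condition

It is convenient to treat rows and columns as one set of $N=2n$ vertices. Put

$$\widehat H=\begin{pmatrix}0&H\\H^T&0\end{pmatrix},\qquad P=\widehat W,\qquad J=\widehat{\mathbf 1\mathbf 1^T/n},\qquad B=P-J .$$

Then $\|B\|\le1-\gamma$ and $B\mathbf 1=0$. A *pattern matrix* is a matrix $\widehat H$ with $H$ supported on $\Omega$.

For $y\in\mathbb R^{N\times r}$, let $y^1,y^2$ be its upper and lower halves. Define $x$ by $x^1=\sqrt n\,U$ and $x^2=\sqrt n\,V$, and define linear maps $Q,K$ on $\mathbb R^{N\times r}$ by

$$(Qy)^m=y^m-\frac1{2n}x^m(x^m)^Ty^m,\qquad Kz=\big(B\circ(zx^T+xz^T)\big)x .$$

Note that $\|Q\|\le1$. Call $y$ *balanced* if $(x^1)^Ty^1=(y^2)^Tx^2$. Every matrix of the form $\widehat Hx$ is balanced. For balanced $y$ and $z=Qy$,

$$(J\circ xx^T)x=x,\qquad \big(J\circ(zx^T+xz^T)\big)x=y. \tag{3}$$

Indeed, the upper half of the second expression is $z^1+x^1(z^2)^Tx^2/n$, and $(z^2)^Tx^2=\frac12(x^1)^Ty^1$. The lower half is symmetric.

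**Theorem III.1.** *Suppose that $\|K\|\le1-\gamma/2$ and that a pattern matrix $Y$ satisfies*

$$\|Y-J\circ xx^T\|+\frac{6\sqrt n}{\gamma}\|x-Yx\|_2<1. \tag{4}$$

*Then $(U,V)$ is recovered.*

*Proof.* Let $y$ be balanced, $z=Qy$ and $Y'=P\circ(zx^T+xz^T)$. Then $\|Y'\|\le2\|x\|\|z\|_2\le3\sqrt n\|y\|_2$. By (3), $y-Y'x=-KQy$, which is again balanced. Iterating and summing gives a pattern matrix $Y(y)$ with

$$Y(y)x=y,\qquad\|Y(y)\|\le6\sqrt n\|y\|_2/\gamma .$$

Write $Y+Y(x-Yx)=\widehat H$. Since $J\circ xx^T=\widehat{UV^T}$, condition (4) shows that $H$ is as required in Proposition II.2.

Now let $Z\in\mathcal T$ vanish on $\Omega$, and write $Y(\widehat Zx)=\widehat{H'}$. Then $(H'-Z)V=0$ and $(H'-Z)^TU=0$, so $H'-Z\perp\mathcal T$. Hence $\|Z\|_2^2=\langle Z,H'\rangle=0$. ∎

## IV. Average Case Analysis

Incoherence alone cannot guarantee recovery from a fixed sparse pattern. If a right singular vector $v$ vanishes on the observed columns of row $i$, then all the matrices $M+te_iv^T$ have rank at most $r$ and give the same data. We therefore use the *random orthogonal model* of [6]: $U$ and $V$ are independent and uniformly distributed among the $n\times r$ matrices with orthonormal columns. The pattern is not random.

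We first state the estimate that takes the place of the Bernstein inequality of [10]. It holds for any number $N\ge d$ of vertices. Fix an even integer $\kappa\ge\max\{4,\log N\}$ with $r+\kappa\le d$, and put

$$\epsilon=\sqrt{(r+\kappa)/d}.$$

For a random element $\xi$ of a normed space, let $\|\xi\|_{(t)}$ be the $L^{\kappa/t}$-norm of $\|\xi\|$, where $t=0$ means the supremum. It decreases in $t$, and the indices add in Hölder's inequality.

Let $g\in\mathbb R^{N\times r}$ be standard Gaussian. A *field* is a smooth bounded map $a:\mathbb R^{N\times r}\to\mathbb R^{N\times r}$, with bounded derivative, such that

$$a(DgO)=D\,a(g)\,O$$

for all diagonal sign matrices $D$ and orthogonal matrices $O$. By these symmetries, fields $a,b$ satisfy

$$\mathbb Ea=0,\qquad \mathbb E\,a_ib_j^T=0\ \ (i\ne j),\qquad \mathbb E\,a_ib_i^T=\omega_i(a,b)I,$$

where $\omega_i(a,b)=\mathbb E\langle a_i,b_i\rangle/r$. We measure a field by

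$$s(a)=\max_i\omega_i(a,a)^{1/2},\qquad \ell_t(a)=\|\nabla a(g)\|_{(t)} .$$

Here the derivative $\nabla a(g)$ is an operator on $\mathbb R^{N\times r}$ with the Frobenius norm.

A deterministic symmetric $N\times N$ matrix $F$ is *admissible* if $F_{ii}=0$, $|F_{ij}|\le2/d$ and $\sum_j|F_{ij}|\le2$ for all $i,j$. Then $\|F\|\le2$. The matrices $P,J,B$ are admissible. We associate three operators with $F$:

- $S_F(a,b)=F\circ ab^T$;
- $R_F(a,b)$ is the block matrix with $(i,j)$ block $F_{ij}b_ja_i^T$;
- $\Delta_F(a,b)$ is block diagonal, with $i$th block $\Delta_F(a,b)_i=\sum_jF_{ij}a_jb_j^T$.

The last two act on $N\times r$ matrices with the rows stacked. All three describe the same trilinear map:

$$S_F(a,b)\,w=R_F(a,w)\,b=\Delta_F(w,b)\,a. \tag{5}$$

In particular, $K=\Delta_B(x,x)+R_B(x,x)$. For fields $a,b$,

$$\mathbb E\Delta_F(a,b)_i=(F\omega(a,b))_i\,I,\qquad \|\mathbb E\Delta_F(a,b)\|\le2s(a)s(b). \tag{6}$$

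**Theorem IV.1.** *Let $F$ be admissible and let $a,b$ be fields. Let $t_a,t_b\ge0$ and $t=1+t_a+t_b\le\kappa/4$, and put $L=\ell_{t_a}(a)\ell_{t_b}(b)$. Then*

$$\big(\mathbb E\|a_i\|_2^4\big)^{1/4}\le C\sqrt r\,\ell_{t_a}(a)\quad\text{for all } i, \tag{7}$$

$$\|\Delta_F(a,b)-\mathbb E\Delta_F(a,b)\|_{(t)}\le C\epsilon L, \tag{8}$$

$$\|S_F(a,b)\|_{(t)},\ \|R_F(a,b)\|_{(t)}\le\|F\|\,s(a)s(b)+C\sqrt\epsilon\,L. \tag{9}$$

*Proof.* See Appendix B. ∎

As in [10], the fluctuations are governed by the $\ell_2$-norms of the rows of $F$, which are $O(d^{-1/2})$, while their $\ell_1$-norms may be of order one. The coefficient of the first term in (9) is exactly one. This is what allows an arbitrary gap.

The next lemma will be used to cancel the mean in (6).

**Lemma IV.2.** *If $b\in\mathbb R^N$ sums to zero on each half, there is a pattern matrix $F$ with $F\mathbf 1=b$ and $|F_{ij}|\le2\gamma^{-1}\|b\|_\infty P_{ij}$.*

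*Proof.* Give vertex $i$ the supply $b_i$ if $i\le n$, and $-b_i$ otherwise. Give each edge the capacity $2\gamma^{-1}\|b\|_\infty P_{ij}$ in both directions. The second eigenvalue of $P$ is at most $1-\gamma$. So if a vertex set $\mathcal I$ has $m=\min\{|\mathcal I|,N-|\mathcal I|\}$, then

$$\sum_{i\in\mathcal I,\,j\notin\mathcal I}P_{ij}=\mathbf 1_{\mathcal I}^T(I-P)\mathbf 1_{\mathcal I}\ge\gamma m/2 .$$

The net supply of $\mathcal I$ is at most $m\|b\|_\infty$, which does not exceed the capacity of its cut. The max-flow min-cut theorem [11] gives a feasible flow. Let $F_{ij}=F_{ji}$ be the net flow from $i\le n$ to $j>n$. ∎

We can now state the main result.

**Theorem IV.3.** *There is an absolute constant $c>0$ with the following property. Let $\Omega$ be $(d,\gamma)$-expanding and let $1\le r\le c\gamma^8d$. In the random orthogonal model, $(U,V)$ is recovered with probability at least*

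$$1-n\exp(-c\gamma^9d).$$

*Proof.* Let $\kappa=2\lfloor c_0\gamma^8d\rfloor$. We choose the absolute constant $c_0$ small, and then the constant $c$ of the theorem much smaller. We may assume $c\gamma^9d>\log n$, since otherwise there is nothing to prove. Then $\sqrt\epsilon/\gamma^2$ and $\log N/(\gamma\kappa)$ are below any prescribed absolute constant. In particular $\epsilon/\gamma\le\sqrt\epsilon$.

*Step 1: The signal as a field.* Realize $U,V$ as the polar factors of $g^1,g^2$. Choose a smooth $h$, compactly supported in $(0,\infty)$, with $0\le h(u)\le u^{-1/2}$ and with $h(u)=u^{-1/2}$ on $[1/4,4]$. From now on put

$$x^m=g^m\,h\big((g^m)^Tg^m/n\big),\qquad m=1,2, \tag{10}$$

and define $Q$, $K$ and balance with this $x$.

Let $\mathcal E$ be the event that all singular values of $g^1$ and $g^2$ lie in $[\sqrt n/2,2\sqrt n]$. Since $r\le n/16$, we have $\mathbb P(\mathcal E^c)\le4e^{-n/32}$ [8]. On $\mathcal E$, the matrix $x$ is that of Section III. For all $g$ we have $\|x^m\|\le\sqrt n$, and hence $\|Q\|\le1$.

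Up to scaling, (10) applies the odd Lipschitz function $uh(u^2)$ to the symmetric matrix $\widehat{g^m}$. Lipschitz functions of symmetric matrices are Lipschitz in the Frobenius norm, with the same constant. So $x$ is a field with $\ell_0(x)\le C$. By permutation symmetry, $\omega_i(x,x)$ equals one number $\omega_0\in[1/2,1]$ for all $i$. Hence $s(x)\le1$ and $\mathbb E\Delta_B(x,x)=0$. Theorem IV.1 gives

$$\|\Delta_B(x,x)\|_{(1)}\le C\epsilon,\qquad \|K\|_{(1)},\ \|B\circ xx^T\|_{(1)}\le1-\gamma+C\sqrt\epsilon. \tag{11}$$

*Step 2: The certificate.* Put $Y_0=P\circ xx^T$ and $y^{(1)}=-(B\circ xx^T)x$. Given the field $y^{(k)}$, let $z=Qy^{(k)}$. The vector $B\omega(x,z)$ sums to zero on each half, and its entries are at most $2s(z)$ in absolute value. Lemma IV.2 gives a deterministic pattern matrix $F$ with

$$\omega_0F\mathbf 1=B\omega(x,z),\qquad |F_{ij}|\le8\gamma^{-1}s(z)P_{ij}. \tag{12}$$

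Thus $F$ is $8s(z)/\gamma$ times an admissible matrix. Define

$$Y_k=P\circ(zx^T+xz^T)-F\circ xx^T,\qquad y^{(k+1)}=-Kz+(F\circ xx^T)x .$$

Each $y^{(k)}$ is a field of the form $\widehat Hx$, so it is balanced for every $g$. On $\mathcal E$, identity (3) gives

$$x-(Y_0+\dots+Y_k)x=y^{(k+1)}. \tag{13}$$

*Step 3: One iteration.* Write $s_k=s(y^{(k)})$ and $L_k=\ell_{2k-1}(y^{(k)})$. By (5), (7) and (11), we have $L_1\le C$ and $s_1\le C\epsilon$. Fix $1\le k\le k_0=\lfloor\kappa/16\rfloor$ and abbreviate $y=y^{(k)}$.

We first bound $z$. Balance gives $z_i=y_i-\frac12\Delta_J(x,y)_i\,x_i$. By (6)–(8) and the Cauchy–Schwarz inequality,

$$s(z)\le C(s_k+\epsilon L_k). \tag{14}$$

Differentiating the definition of $Q$ gives

$$\|\nabla z\|\le\|\nabla y\|+C\max_m\|y^m\|/\sqrt n=\|\nabla y\|+C\|\Delta_J(y,y)\|^{1/2}.$$

By (6) and (8), $\|\Delta_J(y,y)\|_{(4k)}\le2s_k^2+C\epsilon L_k^2$. Therefore

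$$\ell_{2k}(z)\le(1+C\sqrt\epsilon)L_k+Cs_k. \tag{15}$$

Next we differentiate $y^{(k+1)}$. By the product rule and (5),

$$\begin{aligned}\|\nabla y^{(k+1)}\|\le{}&\|K\|\,\|\nabla z\|+C\big(\|S_B(z,x)\|+\|R_B(z,x)\|+\|\Delta_B(x,z)\|\big)\\&+C\big(\|S_F(x,x)\|+\|R_F(x,x)\|+\|\Delta_F(x,x)\|\big).\end{aligned}$$

Take the norm $\|\cdot\|_{(2k+1)}$. Hölder's inequality and (11) bound the first term. Theorem IV.1, (6) and (12) bound the others. We obtain

$$L_{k+1}\le(1-\gamma+C\sqrt\epsilon)\,\ell_{2k}(z)+Cs(z)/\gamma. \tag{16}$$

To bound $s_{k+1}$, we use (5) to write

$$y^{(k+1)}_i=-\Delta_B(x,x)_i\,z_i-\big(\Delta_B(x,z)-\Delta_F(x,x)\big)_i\,x_i .$$

By (6) and (12), the difference in parentheses has mean zero. Thus (7), (8) and (11) give

$$s_{k+1}\le C\epsilon\big(\ell_{2k}(z)+s(z)/\gamma\big). \tag{17}$$

Finally, (9) gives

$$\|Y_k\|_{(2k+1)}\le C\big(\sqrt\epsilon\,\ell_{2k}(z)+s(z)/\gamma\big). \tag{18}$$

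*Step 4: Contraction.* Inserting (14) and (15) into (16) and (17) yields

$$L_{k+1}\le(1-\gamma+C\sqrt\epsilon)L_k+Cs_k/\gamma,\qquad s_{k+1}\le C\epsilon(L_k+s_k/\gamma).$$

Let $\rho=1-\gamma/2$ and $m_k=L_k+s_k/\sqrt\epsilon$. Since $\sqrt\epsilon/\gamma$ is small, $m_{k+1}\le\rho m_k$ and $s_{k+1}\le C\epsilon m_k$. Hence $L_k\le C\rho^k$ and $s_k\le C\epsilon\rho^k$ for $k\le k_0+1$. By (18), there is an absolute constant $C_1$ such that

$$\|Y_k\|_{(2k+1)}\le C_1\sqrt\epsilon\,\rho^k,\qquad 1\le k\le k_0. \tag{19}$$

*Step 5: The probability.* We apply Markov's inequality three times.

First, by (11), each of $\|K\|$ and $\|B\circ xx^T\|$ is at most $1-\gamma/2$, except with probability $e^{-\gamma\kappa/4}$.

Second, by (19), $\|Y_k\|\le C_1\sqrt\epsilon\,\rho^{k/2}$ except with probability $\rho^{k\kappa/(4k+2)}\le\rho^{\kappa/6}$. If this holds for all $1\le k\le k_0$, then

$$\sum_{k=1}^{k_0}\|Y_k\|\le C\sqrt\epsilon/\gamma\le\gamma/8 .$$

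Third, $\mathbb E\|y^{(k_0+1)}\|_2^2\le Nr\,s_{k_0+1}^2$. So $6\sqrt n\,\gamma^{-1}\|y^{(k_0+1)}\|_2\le\gamma/8$, except with probability $Cn^3\rho^{2k_0}$.

On $\mathcal E$ and these events, take $Y=Y_0+\dots+Y_{k_0}$. By (13), the left side of (4) is at most $1-\gamma/4$, so Theorem III.1 applies. The total failure probability is at most $Cn^3e^{-\gamma\kappa/32}$. By our choice of constants this is at most $\exp(-c\gamma^9d)$. ∎

## V. Expanding Patterns

Theorem IV.3 applies directly to Ramanujan graphs, where it raises the rank from order $\sqrt d$ to order $d$ once $d\ge C\log n$. It also applies to block patterns. Start from an explicit bipartite expander of constant degree [15], and replace every entry of its $0/1$ matrix by a constant $b\times b$ block. The gap is unchanged, so ranks proportional to $b$ are recovered when $b$ exceeds a constant multiple of $\log n$. Condition (2) gives at most bounded rank here.

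We next treat irregular dense patterns.

**Proposition V.1.** *Fix $\delta\in(0,1/2)$. Assume one of the following:*

*(a) every row and column has at least $(1/2+\delta)n$ observed entries;*

*(b) the missing entries form a block of size $\alpha n\times\beta n$, with $\alpha+\beta\le1-\delta$.*

*Then there is $c_\delta>0$, depending only on $\delta$, such that for large $n$ and $r\le c_\delta n$, the pair $(U,V)$ is recovered with probability at least $1-e^{-c_\delta n}$.*

*Proof.* We construct a doubly stochastic $W$ on $\Omega$ with entries at most $3/(\delta n)$, such that all entries of $WW^T$ are at least $\delta^3/n$. Then $WW^T-\delta^3\mathbf 1\mathbf 1^T/n$ is symmetric and nonnegative, with row sums $1-\delta^3$. So $\Omega$ is $(\lfloor\delta n/3\rfloor,\delta^3/2)$-expanding, and Theorem IV.3 applies.

(a) Let $A$ be the $0/1$ matrix of $\Omega$. We seek $W=\delta A/n+W'$ with $0\le W'\le2A/(\delta n)$. The required row sums $p_i$ and column sums $q_j$ of $W'$ lie in $[1-\delta,1]$ and have equal totals. By max-flow min-cut, $W'$ exists if all row sets $\mathcal I$ and column sets $\mathcal J$ satisfy

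$$\frac2{\delta n}\,|\Omega\cap(\mathcal I\times\mathcal J)|\ge\sum_{i\in\mathcal I}p_i-\sum_{j\notin\mathcal J}q_j .$$

This condition is symmetric in rows and columns, so assume $|\mathcal I|\le|\mathcal J|$. If $|\mathcal J|\ge(1-\delta)n/2$, each row has at least $\delta n/2$ observed entries in $\mathcal J$, and the left side is at least $|\mathcal I|$. Otherwise the right side is negative. Thus $W$ exists. Any two rows share at least $2\delta n$ observed columns, which gives the bound on $WW^T$.

(b) Let the missing block be $\mathcal I\times\mathcal J$. On $\mathcal I\times\mathcal J^c$, $\mathcal I^c\times\mathcal J$ and $\mathcal I^c\times\mathcal J^c$, let the entries of $nW$ be, respectively,

$$\frac1{1-\beta},\qquad\frac1{1-\alpha},\qquad\frac{1-\alpha-\beta}{(1-\alpha)(1-\beta)} .$$

This $W$ is doubly stochastic, with entries at most $1/(\delta n)$. At least $\delta n$ of its columns have all entries at least $\delta/n$. ∎

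### A. Comparison With Lower Bounds

For fixed $\gamma$, a regular expander succeeds with $O(n(r+\log n))$ entries. No pattern improves on this order.

**Proposition V.2.** *In the random orthogonal model, the probability that $(U,V)$ is recovered is:*

*(a) zero, if $|\Omega|<r(2n-r)$;*

*(b) at most $2|\Omega|/(n\log n)+o(1)$, for every $\Omega$ and $r$;*

*(c) $o(1)$, if a block of size $\alpha n\times\beta n$ is missing, with fixed $\alpha+\beta>1$.*

*Proof.* (a) The rank-$r$ matrices that are the unique minimizers for their own data form a semialgebraic set. Restriction to $\Omega$ is injective on this set, so its dimension is at most $|\Omega|$. It is therefore a null set in the manifold of rank-$r$ matrices, which has dimension $r(2n-r)$. Fubini's theorem in the singular value decomposition gives the claim.

For the other parts, optimality in (1) yields a subgradient $H$ supported on $\Omega$, with $\|H\|\le1$ and $HV=U$. Let $u,v$ be the first columns of $U,V$. Let $\mathcal N(\mathcal I)$ be the set of columns observed in some row of $\mathcal I$. Then

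$$\|u_{\mathcal I}\|_2\le\|v_{\mathcal N(\mathcal I)}\|_2\quad\text{for every row set }\mathcal I. \tag{20}$$

(b) We have $\mathbb E\sum_i\|v_{\mathcal N(i)}\|_2^2=|\Omega|/n$. So, except with probability $2|\Omega|/(n\log n)$, at least half of the rows satisfy $\|v_{\mathcal N(i)}\|_2^2\le(\log n)/n$. The vector $u$ is uniform on the sphere and independent of $v$. Its largest squared entry among these rows is $(2+o(1))(\log n)/n$ with probability $1-o(1)$. This violates (20).

(c) Take $\mathcal I$ to be the rows of the missing block. With probability $1-o(1)$ we have $\|u_{\mathcal I}\|_2^2=\alpha+o(1)$ and $\|v_{\mathcal N(\mathcal I)}\|_2^2\le1-\beta+o(1)$, again violating (20). ∎

Part (c) shows that Proposition V.1(b) is sharp. The fraction $1/2$ in Proposition V.1(a) is also sharp. If only two diagonal blocks of size $n/2$ are observed, changing the sign of the other two blocks preserves both the data and the nuclear norm.

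## VI. Rigidity of Expanders

Completion is closely related to rigidity [21]. A graph is *rigid in $\mathbb R^k$* if, for a generic placement of its vertices, every infinitesimal motion that preserves the edge lengths comes from an isometry. A noncomplete $d$-regular graph can be rigid only for $k\le d$.

Rigidity at a dimension proportional to the degree is known for random graphs in suitable ranges; see [19]. For a given sparse expander, the spectral criterion of [17] and the connectivity theorem of [22] reach dimensions of order at most $\sqrt d$. Theorem IV.1 gives the optimal order once the degree is logarithmic.

**Theorem VI.1.** *Let $G$ be a $d$-regular graph on $N$ vertices. Suppose that all adjacency eigenvalues except the largest have absolute value at most $(1-\gamma)d$. If $d\ge C\gamma^{-8}(k+\log N)$, then $G$ is rigid in $\mathbb R^k$.*

*Proof.* Let $A$ be the adjacency matrix, $r=k+1$ and $\kappa=4\lceil\log N\rceil$. The matrix

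$$B=A/d-(\mathbf 1\mathbf 1^T-I)/(N-1)$$

is admissible, with $B\mathbf 1=0$ and $\|B\|\le1-\gamma+1/(N-1)$. Put $x=g\,h(g^Tg/N)$, and define $K$ from this $B$ and $x$. As in (11), $\|K\|_{(1)}\le1-\gamma/2$, so $\|K\|<1$ with probability at least $\gamma/2$. Also $x^Tx=NI$, except with probability $2e^{-N/32}<\gamma/2$. Fix an $x$ with both properties.

Form the cone over $G$ by adding a vertex adjacent to all others. Place it at the origin, and place vertex $i$ at $x_i$. Consider an infinitesimal motion with velocities $z_i$. After subtracting a translation and a rotation, the new vertex is at rest and $x^Tz$ is symmetric. The length constraints say that $Z=zx^T+xz^T$ vanishes on the diagonal and on the edges of $G$. Therefore

$$-2\langle z,Kz\rangle=-\sum_{i,j}B_{ij}Z_{ij}^2=\frac{\|Z\|_2^2}{N-1}=\frac{2N\|z\|_2^2+2\|x^Tz\|_2^2}{N-1}\ge2\|z\|_2^2 .$$

Since $\|K\|<1$, we get $z=0$. Infinitesimal rigidity at one affinely spanning placement implies generic rigidity, so the cone is rigid in $\mathbb R^{k+1}$. By Whiteley's theorem [23], this is equivalent to rigidity of $G$ in $\mathbb R^k$. ∎

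## VII. Conclusion

When the singular vectors are random, a spectral gap of the sampling pattern is enough for nuclear norm minimization to succeed with the optimal order of entries. The pattern need not be random or close to Ramanujan. The guarantee is an average-case one and is proved for square matrices. We do not claim that the powers of $\gamma$ are optimal. The logarithmic degree is necessary for (1), but we do not know whether it is needed in Theorem VI.1.

## Appendix A: Two Gaussian Lemmas

We use two classical facts. The Maurey–Pisier inequality [20] states the following. If $f$ is a smooth Lipschitz map into a finite-dimensional normed space, $g'$ is an independent copy of $g$, and $q\ge1$, then

$$\big(\mathbb E\|f(g)-\mathbb Ef(g)\|^q\big)^{1/q}\le\frac\pi2\big(\mathbb E\|\nabla f(g)g'\|^q\big)^{1/q}. \tag{21}$$

For a fixed matrix $D$ and a standard Gaussian matrix $\Gamma$ with $r$ columns, the Chevet–Gordon inequality and Gaussian concentration [8] give

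$$\big(\mathbb E\|D\Gamma\|^q\big)^{1/q}\le\|D\|_2+C\|D\|\sqrt{r+q}. \tag{22}$$

Below, $\Gamma^1,\dots,\Gamma^4$ are independent standard Gaussian $N\times r$ matrices, independent of $g$.

Let $\Psi$ be a $p$-linear map on $\mathbb R^{N\times r}$ with values in a finite-dimensional normed space, where $p\le4$. Let $a^1,\dots,a^p$ be fields. For $\mathcal A\subset\{1,\dots,p\}$, define $\Psi_{\mathcal A}$ by inserting $a^l(g)$ in each slot $l\in\mathcal A$ and leaving the other slots free. If $\mathcal A$ contains both $1$ and $2$, we replace $a^1\otimes a^2$ by $a^1\otimes a^2-\mathbb E(a^1\otimes a^2)$ in this expression.

**Lemma A.1.** *Suppose that $\mathbb E\Psi_{\mathcal A}=0$ for every nonempty $\mathcal A$ and all fixed values of the free slots. If $t=1+t_1+\dots+t_p\le\kappa$, then*

$$\|\Psi_{\{1,\dots,p\}}\|_{(t)}\le C\,\|\Psi(\Gamma^1,\dots,\Gamma^p)\|_{(1)}\prod_{l=1}^p\ell_{t_l}(a^l).$$

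*Proof.* Insert $\Gamma^l$ in every free slot $l$ of $\Psi_{\mathcal A}$. Let $\nu_{\mathcal A}$ be the norm of the result with index $1+\sum_{l\in\mathcal A}t_l$. For $\mathcal A\ne\emptyset$, apply (21) conditionally on the $\Gamma^l$. The derivative in direction $g'$ is the sum, over $l\in\mathcal A$, of $\Psi_{\mathcal A\setminus\{l\}}$ with $\nabla a^l(g)g'$ in slot $l$. This remains true in the centered case, because the subtracted tensor is constant.

Given $g$, the matrix $\nabla a^l(g)g'$ is centered Gaussian, with covariance at most $\|\nabla a^l(g)\|^2I$. Adding a conditionally independent centered Gaussian gives it the law of $\|\nabla a^l(g)\|\Gamma^l$. By Jensen's inequality, this can only increase the moment. Hölder's inequality now gives

$$\nu_{\mathcal A}\le\frac\pi2\sum_{l\in\mathcal A}\ell_{t_l}(a^l)\,\nu_{\mathcal A\setminus\{l\}} .$$

Induction on $|\mathcal A|$ completes the proof. ∎

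Let $f_i$ be the $i$th column of $F$, and put $\Theta_F(a,b)=\sum_if_if_i^T\otimes a_ib_i^T$.

**Lemma A.2.** *If $F$ is admissible, each of the matrices*

$$\Delta_F(\Gamma^1,\Gamma^2),\quad\Theta_F(\Gamma^1,\Gamma^2),\quad S_F(\Gamma^3,\Gamma^1)S_F(\Gamma^4,\Gamma^2)^T,\quad R_F(\Gamma^3,\Gamma^1)R_F(\Gamma^4,\Gamma^2)^T$$

*has $\|\cdot\|_{(1)}\le C\epsilon$.*

*Proof.* Let $Z$ be one of these matrices. Let $Z^0$ be the same expression on $d$ vertices, with $F$ replaced by $\mathbf 1\mathbf 1^T/d$.

Expand $\operatorname{Tr}(ZZ^T)^{\kappa/2}$. The factors $F_{ij}$ join the vertex indices into a connected graph with $m\le2\kappa$ edges. It is a star in the first case and a cycle in the others. By Wick's formula, the expectation is a sum over pairings of the Gaussian entries. Each pairing identifies some vertex indices and some column indices. Summing over the column indices gives a power of $r$, which is the same for $Z$ and $Z^0$.

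What remains is the sum, over all labelings of a connected multigraph with $v$ vertices and $m$ edges, of the product of the edge weights $F_{ij}$. Choose a spanning tree. Bound each edge outside the tree by $2/d$, and then sum out the leaves one at a time. The absolute value of the sum is at most

$$N2^{v-1}(2/d)^{m-v+1}=2^m\,\frac Nd\,d^{\,v-m}.$$

For $Z^0$ the corresponding sum equals $d^{\,v-m}$. Since $Z^0$ has at most $dr$ rows,

$$\mathbb E\|Z\|^\kappa\le4^\kappa\frac Nd\,\mathbb E\operatorname{Tr}\big(Z^0(Z^0)^T\big)^{\kappa/2}\le4^\kappa Nr\,\mathbb E\|Z^0\|^\kappa .$$

As $(Nr)^{1/\kappa}\le e^2$, it suffices to bound $Z^0$. The $\Gamma^l$ now have size $d\times r$. With $X=(\Gamma^1)^T\Gamma^2/d$, the four matrices are

$$I\otimes X,\qquad \frac{\mathbf 1\mathbf 1^T}d\otimes X,\qquad \frac{\Gamma^3X(\Gamma^4)^T}d,\qquad \frac{\Gamma^3(\Gamma^4)^T}d\otimes X .$$

By (22), $\|\Gamma^l\|_{(1)}\le C\sqrt d$. Applying (22) conditionally on $\Gamma^1$, and using $\|\Gamma^1\|_2\le\sqrt r\|\Gamma^1\|$, gives $\|X\|_{(1)}\le C\epsilon$. The claim follows by independence. ∎

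## Appendix B: Proof of Theorem IV.1

Apply (21) to $a_i$ with $q=4$. Given $g$, the vector $\nabla a_i(g)g'$ is Gaussian in $\mathbb R^r$, with covariance at most $\|\nabla a(g)\|^2I$. This proves (7). The same bound for $b$ gives $s(b)\le C\ell_{t_b}(b)$.

Since fields have mean zero, every bilinear map satisfies the hypothesis of Lemma A.1. Lemmas A.1 and A.2 therefore give (8). They also give

$$\|\Theta_F(a,a)\|_{(2t)}\le\|F\|^2s(a)^2+C\epsilon\,\ell_{t_a}(a)^2, \tag{23}$$

because $\mathbb E\Theta_F(a,a)=F\operatorname{diag}(\omega(a,a))F\otimes I$.

To prove (9), let $Z$ be $S_F(a,b)$ or $R_F(a,b)$. The $(i,i')$ entry or block of $ZZ^T$ is, respectively,

$$\sum_jF_{ij}F_{i'j}\,a_i^Tb_jb_j^Ta_{i'}\qquad\text{or}\qquad\sum_jF_{ij}F_{i'j}\,\langle a_i,a_{i'}\rangle\,b_jb_j^T .$$

Let $G$ be the matrix obtained by replacing each $b_jb_j^T$ with its mean $\omega_j(b,b)I$. Let $D$ be the block diagonal part of $ZZ^T$, and let $E$ be the off-diagonal part of $ZZ^T-G$. The diagonal blocks of $G$ are positive semidefinite, so

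$$ZZ^T\preceq G+D+E .$$

We bound the three terms in turn.

*The term $G$.* It equals $(F\operatorname{diag}(\omega(b,b))F)\circ aa^T$, or the tensor product of this matrix with $I$. By the Schur product theorem, $\|G\|\le s(b)^2\|F^2\circ aa^T\|$. The matrix $F^2\circ aa^T$ is the Gram matrix of the vectors $f_i\otimes a_i$, so it has the same norm as $\Theta_F(a,a)$. By (23),

$$\|G\|_{(2t)}\le\|F\|^2s(a)^2s(b)^2+C\epsilon L^2 .$$

*The term $D$.* In both cases,

$$\|D\|^{1/2}\le\max_i\|a_i\|_2\,\|\operatorname{diag}(f_i)\,b\| .$$

The right side is the largest operator norm of a block row of $R_F(a,b)$. It is thus a norm of a bilinear expression, which has mean zero because $F_{ii}=0$.

If $a,b$ are replaced by independent Gaussian matrices, (22) bounds the $L^\kappa$-norm for each $i$ by $C\sqrt{r+\kappa}/\sqrt d=C\epsilon$. Here we used $\|f_i\|_2\le2/\sqrt d$ and $\|f_i\|_\infty\le2/d$. The maximum over $i$ costs a factor $N^{1/\kappa}\le e$. Lemma A.1 gives

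$$\|D\|_{(2t)}\le C\epsilon^2L^2 .$$

*The term $E$.* Let $\Psi(w^1,w^2,w^3,w^4)$ be the off-diagonal part of $S_F(w^3,w^1)S_F(w^4,w^2)^T$, or of the same product with $R_F$. With the fields $(b,b,a,a)$ we have $E=\Psi_{\{1,2,3,4\}}$.

We check the hypothesis of Lemma A.1. In every nonzero term, the indices $i,i',j$ are distinct. If $3\in\mathcal A$, changing the sign of row $i$ of $g$ negates the term. If $4\in\mathcal A$, the same holds for row $i'$. In the remaining cases $\mathcal A\subset\{1,2\}$, and the mean vanishes either because $\mathbb Eb=0$ or by the centering.

Deleting the diagonal blocks at most doubles the operator norm. Lemmas A.1 and A.2 therefore give

$$\|E\|_{(2t)}\le C\epsilon L^2 .$$

Adding the three bounds, we obtain

$$\|Z\|_{(t)}^2=\|ZZ^T\|_{(2t)}\le\|F\|^2s(a)^2s(b)^2+C\epsilon L^2 .$$

Taking square roots proves (9). ∎
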